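\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\Set}{{\rm Set}}
\newcommand{\Space}{{\rm Space}}
\newcommand{\D}{{\sf D}}
\newcommand{\op}{{\rm op}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\maps}{\colon}
\newcommand{\pto}{\rightharpoonup}
\newcommand{\pts}[1]{\underline{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Single Construction for \\ Convenient Categories of Smooth Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A `generalized space' is a concrete sheaf on a concrete site.
Diffeological spaces, Chen spaces and simplicial complexes are examples.
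It is known that the generalized spaces on any concrete site form a
quasitopos with all small limits and colimits.  We give a short proof in
which limits, colimits, the weak subobject classifier and parametrized
mapping spaces are four cases of one construction: solve the problem for
sets, then keep the plots that pass certain `tests'.  A test is just a
partial function, and the gluing axiom is checked once for all tests.
The proof is self-contained.  It uses no sheafification, no topos theory
and no adjoint functor theorem.
\end{abstract}

\section{Introduction}
\label{introduction}

Topologists learn early that subspaces, products and inverse limits are
built in the same way.  One forms the appropriate set $S$, chooses some
functions $S \to Y$ into known spaces, and gives $S$ the topology for
which a function into $S$ is continuous just when its composites with the
chosen functions are.  Mapping spaces do not fit this pattern, because
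evaluation takes a second argument.  Mapping spaces over a base fit it
still less, because there evaluation is only partially defined.

For the smooth spaces of Chen \cite{Chen} and Souriau \cite{Souriau} the
pattern can be widened to include these cases.  Such a space is a set with
a supply of `plots', which are functions into it from certain standard
domains.  Baez and Hoffnung \cite{BH} treated both notions as concrete
sheaves on a concrete site $\D$, and called these sheaves `$\D$ spaces'.
Their main result, which has its origins in work of Penon \cite{Penon} and
Dubuc \cite{Dubuc}, is that $\D$ spaces form a quasitopos with all small
limits and colimits.  That is, the category of $\D$ spaces has:
\begin{itemize}
\item all small limits;
\item all small colimits;
\item a weak subobject classifier;
\item parametrized mapping spaces, making it locally cartesian closed.
\end{itemize}

Our aim is to get all four properties from one lemma.  In place of
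functions $S \to Y$ we allow \emph{partial} functions $S \times X \pto Y$,
where $X$ and $Y$ are spaces.  We call these `tests'.
Lemma \ref{test.lem} says that any tests on any set $S$ cut out a space,
and that the maps into this space are exactly the functions into $S$ that
pass the tests.  What remains is to choose the set and the tests:
\begin{center}
\begin{tabular}{l|l|l}
to build & start with & and test with \\ \hline
a limit & the limit of sets & the projections \\
a colimit & the colimit of sets & functions induced by cocones \\
the classifier & $\{0,1\}$ & nothing \\
a mapping space & the set of functions & the projection \\
\quad over a base & \quad between fibers & \quad and evaluation
\end{tabular}
\end{center}

Three general proofs of the theorem are in use.  Baez and Hoffnung
\cite{BH} make the four constructions separately.  They check the sheaf
condition for mapping spaces using compatible families, and they build
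colimits by concretization and the plus construction, after passing from
the coverage to a Grothendieck topology.  A second proof recognizes
concrete sheaves as the sheaves for one topology that are separated for
another \cite[Cor.\ 8.49]{Minichiello}.  This is quick to state, but it
rests on the theorem that such presheaves form a quasitopos
\cite[Thm.\ C2.2.13]{Johnstone}, which contains the difficulty; Garner and
Lack \cite{GL} derive that theorem from exactness properties of the
reflection.  A third proof, developed by Dubuc and Espa\~nol \cite{DE},
shows that final surjective families are stable under pullback and then
applies an adjoint functor theorem; see also Ad\'amek and Herrlich
\cite{AH}.

All three proofs need control over the plots of a space that is
\emph{generated} by given data, whether through sheafification or through
final families.  Ours never generates anything, and so this step
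disappears.  Every space we build is cut out by conditions, and a single
use of the coverage axiom shows that all such conditions are local.  We
get no explicit list of the plots in a colimit, but the theorem does not
ask for one.

The ingredients have a long history.  The description of concrete sheaves
as sets with plots goes back to Dubuc \cite{Dubuc}, and is taken as the
definition by Matache, Moss and Staton \cite{MMS}.  Getting limits from
initial structures, and colimits from initial structures for large
families, is standard for topological categories \cite[Sec.\ 21]{AHS}.
Defining plots in a mapping space through evaluation goes back at least to
Spanier \cite{Spanier}, and the computation in Lemma \ref{test.lem} is a
form of the one showing that an exponential with values in a sheaf is a
sheaf \cite[Sec.\ III.6]{MM}.  Clementino, Hofmann and Tholen \cite{CHT}
use partial products to exhibit other categories as quasitopoi.  Closest
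in spirit is Forr\'e's elementary treatment of quasi-measurable spaces
\cite{Forre}, which obtains the quasitopos structure one construction at a
time in a setting with no gluing axiom.  Our contribution is the notion of
test, and the resulting reduction of the whole theorem, for an arbitrary
coverage, to one verification.

In Section \ref{generalized_spaces} we recall the definitions and
translate concrete sheaves into sets with plots.  In Section \ref{tests}
we prove the lemma on tests.  In Section \ref{properties} we apply it four
times and conclude with Thm.\ \ref{main.thm}.  None of the results cited
above is used in the proof.

\section{Generalized Spaces}
\label{generalized_spaces}

We use the definitions of Baez and Hoffnung \cite{BH}.

\begin{definition}
A {\bf site} is a category $\D$, whose objects we call {\bf domains},
in which certain families $(f_i \maps D_i \to D)$ are designated as
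{\bf covering families}.  These must obey the {\bf coverage axiom}: if
$(f_i)$ covers $D$ and $g \maps C \to D$ is any morphism, then $C$ has a
covering family $(h_j)$ with every $gh_j$ factoring through some $f_i$.
\end{definition}

\begin{definition}
Let $X \maps \D^\op \to \Set$ be a presheaf and $(f_i \maps D_i \to D)$ a
covering family.  Elements $\varphi_i \in X(D_i)$ are {\bf compatible} if
$X(g)\varphi_i = X(h)\varphi_j$ whenever $f_i g = f_j h$.  We call $X$ a
{\bf sheaf} if, for all covering families and all compatible $\varphi_i$,
exactly one $\varphi \in X(D)$ has $X(f_i)\varphi = \varphi_i$ for all $i$.
\end{definition}

When $\D$ has a terminal object $1$, we write $\pts{D} = \hom(1,D)$ for
the set of {\bf points} of $D$.  A morphism $g \maps C \to D$ induces a
function $\pts{C} \to \pts{D}$, which we also call $g$.

\begin{definition} \label{concrete.def}
A site with a terminal object is {\bf concrete} if:
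\begin{enumerate}
\item[{\rm (a)}] every covering family is jointly surjective on points;
\item[{\rm (b)}] the functor $\hom(1,-)$ is faithful;
\item[{\rm (c)}] representable presheaves are sheaves.
\end{enumerate}
A presheaf $X$ on such a site is {\bf concrete} if each
$\varphi \in X(D)$ is determined by the function
\[   \pts{\varphi} \maps \pts{D} \to X(1), \qquad
     \pts{\varphi}(d) = X(d)\varphi . \]
Concrete sheaves are called {\bf generalized spaces} or {\bf $\D$ spaces}.
With natural transformations as morphisms they form the category
$\D\Space$.
\end{definition}

Fix a concrete site $\D$.  We shall never use (b) or (c).  We assume $\D$
is locally small.  It need not be small; in that case its objects are
understood to lie in a larger universe, as they must for presheaves to
form a category.

\begin{definition} \label{space.def}
A {\bf space} is a set $X$ together with a set of functions
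$\pts{D} \to X$ for each domain $D$, called {\bf plots}, such that:
\begin{enumerate}
\item if $\varphi \maps \pts{D} \to X$ is a plot, so is $\varphi g$ for
every morphism $g \maps C \to D$;
\item if $(f_i)$ covers $D$ and $\varphi \maps \pts{D} \to X$ is a
function with every $\varphi f_i$ a plot, then $\varphi$ is a plot;
\item every function $\pts{1} \to X$ is a plot.
\end{enumerate}
A {\bf map} of spaces is a function that sends plots to plots under
composition.
\end{definition}

\begin{proposition} \label{dictionary.prop}
The category of spaces and maps is equivalent to $\D\Space$.
\end{proposition}

\begin{proof}
Given a concrete presheaf $X$, take the functions $\pts{\varphi}$ as plots
in the set $X(1)$.  We have
$\pts{X(g)\varphi}(c) = X(gc)\varphi = \pts{\varphi}(gc)$, so $X(g)$ acts
on plots by composition with $g$.  This gives axiom 1.  Axiom 3 holds
because the sole value of $\pts{\varphi}$ is $\varphi$ when
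$\varphi \in X(1)$.  Conversely, plots obeying axioms 1 and 3 form a
concrete presheaf under composition, and the two constructions are inverse
up to isomorphism.  For a natural transformation $F$ between concrete
presheaves, naturality at the points of $D$ says that
$\pts{F_D \varphi} = F_1 \pts{\varphi}$.  So $F_1$ preserves plots and
determines $F$.  Conversely, composing with a function that preserves plots
is a natural transformation.

It remains to match the sheaf condition with axiom 2.  Let $(f_i)$ cover
$D$.  Plots $\varphi_i \maps \pts{D_i} \to X$ are compatible if and only if
$\varphi_i = \varphi f_i$ for some function $\varphi \maps \pts{D} \to X$.
The `if' part is immediate.  For `only if', compatibility applied to points
says that $f_i(c) = f_j(c')$ implies $\varphi_i(c) = \varphi_j(c')$.  So the
rule $\varphi(f_i(c)) = \varphi_i(c)$ is consistent, and by (a) it defines
$\varphi$ uniquely on all of $\pts{D}$.  The sheaf condition asks that this
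$\varphi$ be a plot, which is axiom 2.
\end{proof}

From here on we work with spaces and maps.

\subsection{Examples}
\label{examples}

\begin{enumerate}
\item Take as domains the open subsets of the spaces $\R^n$, with smooth
functions as morphisms and open covers as covering families.  The coverage
axiom holds because preimages of open sets are open.  Def.\ \ref{space.def}
is then the definition of a {\bf diffeological space}.

\item Take instead the convex subsets of the spaces $\R^n$ that have
nonempty interior, covered by relatively open subsets of the same kind.
For the coverage axiom, cover $C$ by its intersections with balls centered
at its points, each so small that $g$ sends the intersection into one
member of the given cover.  These intersections have nonempty interior,
since the interior of $C$ is dense in $C$.  Def.\ \ref{space.def} is then
the definition of a {\bf Chen space}.
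\end{enumerate}
Both sites are concrete: $\R^0$ is terminal, points have their usual
meaning, and smoothness is a local property.

\section{Tests}
\label{tests}

\begin{definition} \label{test.def}
A {\bf test} on a set $S$ is a partial function $e \maps S \times X \pto Y$,
where $X$ and $Y$ are spaces.  A function $f \maps Z \to S$ from a space $Z$
{\bf passes} this test if, for all plots $\zeta \maps \pts{C} \to Z$ and
$\xi \maps \pts{C} \to X$ with a common domain,
\[    e(f\zeta, \xi) \maps \; c \mapsto e(f\zeta(c), \xi(c))  \]
is a plot in $Y$ whenever it is defined on all of $\pts{C}$.
\end{definition}

We put no conditions on $e$.  Here is the one construction in this paper.

\begin{lemma} \label{test.lem}
Given any collection of tests on a set $S$, there is a space $S'$, whose
underlying set is a subset of $S$, such that for every space $Z$ the maps
$Z \to S'$ are exactly the functions $Z \to S$ that pass all the tests.
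\end{lemma}

\begin{proof}
Call a function $\varphi \maps \pts{D} \to S$ {\bf good} if
$e(\varphi g, \xi)$ is a plot whenever it is everywhere defined, where
$e \maps S \times X \pto Y$ ranges over the tests, $g \maps C \to D$ over
morphisms of $\D$, and $\xi \maps \pts{C} \to X$ over plots.

Good functions obey axiom 1, since morphisms compose.  For axiom 2, suppose
$(f_i)$ covers $D$ and every $\varphi f_i$ is good.  Take $e, g, \xi$ with
$\psi = e(\varphi g, \xi)$ everywhere defined.  The coverage axiom gives a
covering family $(h_j)$ of $C$ and factorizations $g h_j = f_i k_j$, with
$i$ depending on $j$.  Then
\[      \psi h_j = e\big((\varphi f_i) k_j, \; \xi h_j\big)   \]
is a plot, because $\varphi f_i$ is good and $\xi h_j$ is a plot.  By
axiom 2 for $Y$, so is $\psi$.  Thus $\varphi$ is good.

Let $S'$ consist of those $s \in S$ for which the function $\pts{1} \to S$
with value $s$ is good, and let its plots be the good functions with values
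in $S'$.  Axiom 3 now holds too, so $S'$ is a space.

Finally, $f \maps Z \to S$ passes the tests if and only if $f\zeta$ is good
for every plot $\zeta$ in $Z$: in one direction use that each $\zeta g$ is
a plot, and in the other take $g$ to be an identity.  Such an $f$ has
values in $S'$, by axiom 3 for $Z$.  So these functions are exactly the
maps $Z \to S'$.
\end{proof}

The collection of tests may be large, since it serves only to select a
subset of each set $S^{\pts{D}}$.

Let $\ast$ be the one-point space in which all functions are plots.  An
ordinary function $e \maps S \to Y$ into a space can be seen as a test with
$X = \ast$, and then $f$ passes this test just when $ef$ is a map.  This
case of the lemma is the familiar one.

\begin{corollary} \label{initial.cor}
Given any collection of functions $e_\alpha \maps S \to Y_\alpha$ from a
set to spaces, $S$ becomes a space whose plots are the $\varphi$ with every
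$e_\alpha \varphi$ a plot.  A function $f \maps Z \to S$ is a map if and
only if every $e_\alpha f$ is.  In particular, every $e_\alpha$ is a map.
\end{corollary}

\begin{proof}
By axiom 1, $\varphi$ is good for these tests just when every
$e_\alpha \varphi$ is a plot.  So $S' = S$ by axiom 3, and
Lemma \ref{test.lem} applies.  For the last claim take $f = 1_S$.
\end{proof}

We call this the {\bf initial structure} on $S$ for the $e_\alpha$.  A
subset of a space, with the initial structure for its inclusion, is a
{\bf subspace}.

\section{Convenient Properties of Generalized Spaces}
\label{properties}

We now go through the table in the Introduction.

\subsection{Limits and Colimits}

\begin{proposition} \label{limit.prop}
Every small diagram of spaces has a limit and a colimit, whose underlying
sets are the limit and colimit of the underlying sets.
\end{proposition}

\begin{proof}
Write $X_a$ for the spaces in the diagram.  Give the limit $L$ of the
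underlying sets the initial structure for the projections
$\pi_a \maps L \to X_a$.  These are then maps.  A cone of maps
$u_a \maps Z \to X_a$ induces a unique function $f \maps Z \to L$ with
$\pi_a f = u_a$, and $f$ is a map by Cor.\ \ref{initial.cor}.

Next let $K$ be the colimit of the underlying sets, with coprojections
$\iota_a \maps X_a \to K$.  Give $K$ the initial structure for \emph{all}
functions $e \maps K \to Y$ into spaces such that every $e\iota_a$ is a
map.  By Cor.\ \ref{initial.cor} each $\iota_a$ is a map, and so is each
such $e$.  A cocone of maps $u_a \maps X_a \to Y$ induces a unique function
$K \to Y$ whose composite with each $\iota_a$ is $u_a$.  This function is
one of the $e$'s, so it is a map.
\end{proof}

In particular $\ast$ is terminal, and the pullback of maps
$r \maps Z \to B$ and $p \maps X \to B$ is the set
$Z \times_B X = \{(z,x) : r(z) = p(x)\}$, whose plots are the pairs
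$(\zeta,\xi)$ of plots with $r\zeta = p\xi$.

\subsection{The Weak Subobject Classifier}

\begin{definition}
A monomorphism $i$ is {\bf strong} if, whenever $iu = vp$ with $p$ an
epimorphism, there is a $t$ (necessarily unique) with $tp = u$ and
$it = v$.  A {\bf weak subobject classifier} is a morphism $\top$ from the
terminal object to an object $\Omega$, such that each strong monomorphism
$A \to X$ is a pullback of $\top$ along exactly one morphism
$X \to \Omega$.
\end{definition}

\begin{proposition} \label{classifier.prop}
The category of spaces has a weak subobject classifier.
\end{proposition}

\begin{proof}
Give $\Omega = \{0,1\}$ the initial structure for the empty collection, so
that every function from a space to $\Omega$ is a map.  Let
$\top \maps \ast \to \Omega$ have value $1$.  The pullback of $\top$ along
$\chi \maps X \to \Omega$ is the subspace $\chi^{-1}(1)$.  So each subspace
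of $X$ is the pullback along exactly one $\chi$, its characteristic
function.

It thus suffices to show that a strong monomorphism $i \maps A \to X$ is
isomorphic over $X$ to the inclusion $m$ of the subspace $i(A)$.  Write
$i = mp$.  The map $p$ is surjective, hence epic, so this square has a
diagonal $t$:
\[
\xymatrix{
A \ar[r]^{1_A} \ar[d]_{p} & A \ar[d]^{i} \\
i(A) \ar[r]_{m} \ar@{-->}[ur]^{t} & X
}
\]
Now $tp = 1$, and $ptp = p$ gives $pt = 1$.  So $p$ is an isomorphism.
\end{proof}

Conversely, $\top$ is split monic, so it and all its pullbacks are strong.
Up to isomorphism, the strong monomorphisms are therefore exactly the
inclusions of subspaces.

\subsection{Parametrized Mapping Spaces}

\begin{definition}
A category with finite limits is {\bf locally cartesian closed} if for
every morphism $X \to B$, the functor $- \times_B X$ on the category of
objects over $B$ has a right adjoint.
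\end{definition}

\begin{proposition} \label{lcc.prop}
The category of spaces is locally cartesian closed.
\end{proposition}

\begin{proof}
Let $p \maps X \to B$ and $Y \to B$ be maps, with fibers $X_b$ and $Y_b$.
Consider the set
\[     E = \coprod_{b \in B} \{\text{all functions } X_b \to Y_b\} . \]
It has a projection $q \maps E \to B$ and an evaluation
$\ev \maps E \times X \pto Y$, where $\ev(k,x) = k(x)$ is defined just when
$q(k) = p(x)$.  For any set $Z$ with a function $r \maps Z \to B$, the
formula
\[      \hat{f}(z,x) = \ev(f(z),x)  \]
gives a bijection, natural in $Z$, between functions $f \maps Z \to E$ over
$B$ and functions $\hat{f} \maps Z \times_B X \to Y$ over $B$.

Apply Lemma \ref{test.lem} to the two tests $q$ and $\ev$, obtaining a
space $E'$.  Since $1_{E'}$ is a map, the inclusion $E' \to E$ passes the
test $q$.  So $q$ makes $E'$ a space over $B$.

Now let $r \maps Z \to B$ be a map of spaces and $f \maps Z \to E$ a
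function over $B$.  It passes the test $q$, since $qf = r$.  For plots
$\zeta$ in $Z$ and $\xi$ in $X$ with a common domain, $\ev(f\zeta,\xi)$ is
everywhere defined just when $r\zeta = p\xi$, that is, when $(\zeta,\xi)$
is a plot in $Z \times_B X$.  In that case it equals
$\hat{f} \circ (\zeta,\xi)$.  So $f$ passes the test $\ev$ if and only if
$\hat{f}$ is a map.  By Lemma \ref{test.lem}, our bijection restricts to a
bijection between sets of maps over $B$,
\[       \hom_B(Z, E') \cong \hom_B(Z \times_B X, Y) , \]
natural in $Z$.  The right side is thus representable for every $Y$, which
says that $- \times_B X$ has a right adjoint.
\end{proof}

Taking $Z = \ast$, we see that the points of $E'$ over $b$ are the maps
between the subspaces $X_b$ and $Y_b$, as one would expect.

We can now put the pieces together.

\begin{definition}
A {\bf quasitopos} is a category with finite limits and colimits that is
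locally cartesian closed and has a weak subobject classifier.
\end{definition}

\begin{theorem} \label{main.thm}
If $\D$ is a concrete site, then $\D\Space$ is a quasitopos and has all
small limits and colimits.  This remains true if conditions {\rm (b)} and
{\rm (c)} are dropped from Def.\ \ref{concrete.def}.
\end{theorem}

\begin{proof}
By Prop.\ \ref{dictionary.prop} we may replace $\D\Space$ by the category
of spaces.  This has small limits and colimits by Prop.\ \ref{limit.prop}
and a weak subobject classifier by Prop.\ \ref{classifier.prop}, and it is
locally cartesian closed by Prop.\ \ref{lcc.prop}.  None of these arguments
used (b) or (c).
\end{proof}

\begin{corollary}
Diffeological spaces form a quasitopos with all small limits and colimits,
and so do Chen spaces.
\end{corollary}

\begin{proof}
Apply Prop.\ \ref{dictionary.prop} and Thm.\ \ref{main.thm} to the sites in
Section \ref{examples}.
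\end{proof}

The proof used the coverage axiom once, in Lemma \ref{test.lem}, and this
one use cannot be avoided.  Take as domains the chains
$\{0 < \cdots < n\}$ with monotone functions, and for $n \ge 1$ let the
edges $\{i < i+1\}$ cover.  Conditions (a)--(c) hold, but the coverage
axiom fails.  The spaces are then the preorders, which are known not to be
locally cartesian closed \cite{GL}.  Indeed, $\{0<1<2\}$ is the pushout of
its two edges over $\{1\}$, and pulling back to $\{0<2\}$ destroys this
pushout.

\begin{thebibliography}{99}

\bibitem{AH} J.\ Ad\'amek and H.\ Herrlich, Cartesian closed categories,
quasitopoi and topological universes, \textsl{Comment.\ Math.\ Univ.\
Carolin.} \textbf{27} (1986), 235--257.

\bibitem{AHS} J.\ Ad\'amek, H.\ Herrlich and G.\ E.\ Strecker,
\textsl{Abstract and Concrete Categories}, Wiley, New York, 1990.

\bibitem{BH} J.\ C.\ Baez and A.\ E.\ Hoffnung, Convenient categories of
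smooth spaces, \textsl{Trans.\ Amer.\ Math.\ Soc.} \textbf{363} (2011),
5789--5825.  Also arXiv:0807.1704.

\bibitem{Chen} K.-T.\ Chen, Iterated path integrals, \textsl{Bull.\ Amer.\
Math.\ Soc.} \textbf{83} (1977), 831--879.

\bibitem{CHT} M.\ M.\ Clementino, D.\ Hofmann and W.\ Tholen,
Exponentiability in categories of lax algebras, \textsl{Theory Appl.\
Categ.} \textbf{11} (2003), 337--352.

\bibitem{Dubuc} E.\ J.\ Dubuc, Concrete quasitopoi, in \textsl{Applications
of Sheaves}, Lecture Notes in Math.\ \textbf{753}, Springer, Berlin, 1979,
239--254.

\bibitem{DE} E.\ J.\ Dubuc and L.\ Espa\~nol, Quasitopoi over a base
category, arXiv:math/0612727.

\bibitem{Forre} P.\ Forr\'e, Quasi-measurable spaces: a convenient
foundation of probability theory, arXiv:2109.11631.

\bibitem{GL} R.\ Garner and S.\ Lack, Grothendieck quasitoposes,
\textsl{J.\ Algebra} \textbf{355} (2012), 111--127.  Also arXiv:1106.5331.

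\bibitem{Johnstone} P.\ T.\ Johnstone, \textsl{Sketches of an Elephant: A
Topos Theory Compendium}, Oxford University Press, Oxford, 2002.

\bibitem{MM} S.\ Mac Lane and I.\ Moerdijk, \textsl{Sheaves in Geometry and
Logic}, Springer, New York, 1992.

\bibitem{MMS} C.\ Matache, S.\ Moss and S.\ Staton, Concrete categories and
higher-order recursion, in \textsl{Proceedings of LICS 2022}.  Also
arXiv:2205.15917.

\bibitem{Minichiello} E.\ Minichiello, Coverages and Grothendieck toposes,
arXiv:2503.20664.

\bibitem{Penon} J.\ Penon, Sur les quasi-topos, \textsl{Cahiers Topologie
G\'eom.\ Diff\'erentielle} \textbf{18} (1977), 181--218.

\bibitem{Souriau} J.-M.\ Souriau, Groupes diff\'erentiels, in
\textsl{Differential Geometrical Methods in Mathematical Physics}, Lecture
Notes in Math.\ \textbf{836}, Springer, Berlin, 1980, 91--128.

\bibitem{Spanier} E.\ Spanier, Quasi-topologies, \textsl{Duke Math.\ J.}
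\textbf{30} (1963), 1--14.

\end{thebibliography}

\end{document}
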